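\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\jbk}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\sigc}{\sigma_{\mathrm c}}
\newcommand{\sigm}{\sigma_{\mathrm m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Classification of neutral inclusions with highly conducting interfaces in all dimensions}
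\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the inclusions with an imperfect interface of high-conductivity type that leave every uniform field undisturbed. Eom, Fukushima, Ji, Kang, Li and Sakaguchi showed that such an inclusion is an ellipse or an ellipsoid, provided that the dimension is two or three, the boundary is a $C^2$ topological circle or sphere, and the bonding coefficient is $C^1$ and nowhere zero. We remove these restrictions. For a Lipschitz inclusion of any dimension and topology, and a square-integrable coefficient of arbitrary sign, neutrality forces the components of the boundary to be homothetic ellipsoids. If the coefficient does not change sign, then finite perimeter and integrability are enough, and the inclusion is a disjoint union of homothetic ellipsoids. The second result contains the theorem of Delgadino and Maggi on sets of constant distributional mean curvature. Examples show that it fails for coefficients that change sign, and that the number of fields cannot be reduced. The proofs rest on an integral identity which shows that a certain matrix-valued measure attached to the inclusion is a Hessian.
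\end{abstract}

\tableofcontents

\section{Introduction and statements of results}\label{sec:intro}

The subject of this paper is the shape of an inclusion whose highly conducting interface hides it from all uniform fields. We show that it must be bounded by ellipsoids, whatever the dimension, the topology of the inclusion, and the sign of the bonding coefficient.

We first fix the setting. Let $D\subset\R^d$ ($d\ge2$) be a nonempty bounded open set with Lipschitz boundary and outward unit normal $\nu$. Neither $D$ nor $\p D$ need be connected. The conductivity $\sigma$ equals $\sigc$ in $D$ and $\sigm$ outside $D$, where $\sigc\ne\sigm$ are constant symmetric positive-definite matrices. The potential $u\in H^1_{\rm loc}(\R^d)$ satisfies $\dv(\sigma\nabla u)=0$ away from $\p D$, together with the interface condition of high-conductivity (HC) type
\begin{equation}\label{HC}\tag{HC}
u|_+=u|_-,\qquad \jbk{\sigc\nabla u|_-,\nu}-\jbk{\sigm\nabla u|_+,\nu}=\dv_S(\alpha\nabla_Su)\quad\text{on }\p D,
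\end{equation}
understood in the weak sense. The signs $+$ and $-$ indicate traces from outside and inside, the subscript $S$ marks surface operators, and the real function $\alpha$ is the bonding coefficient. One calls $(D,\sigma,\alpha)$ \emph{HC-type neutral to the uniform field $-c$} if some solution equals $\jbk{c,x}$ outside $D$. It is \emph{HC-type neutral to multiple uniform fields} if this is so for all $c\in\R^d$.

Put $P:=\Id-\nu\otimes\nu$ and
\begin{equation}\label{defA}
Q:=\sigm-\sigc,\qquad A:=\frac{\tr Q}{d-1}\Id-Q .
\end{equation}
Then $Q=(\tr A)\Id-A$, so $A\neq0$. A solution that equals $\jbk{c,x}$ outside $D$ also equals it in $D$, by uniqueness for the Dirichlet problem. Hence neutrality to $-c$ means that $\dv_S(\alpha Pc)=-\jbk{Qc,\nu}$ weakly on $\Gamma:=\p D$, and neutrality to multiple uniform fields means that
\begin{equation}\label{weak}
\int_\Gamma\alpha\dv_SX\,dS=\int_\Gamma\jbk{Q\nu,X}\,dS\qquad\text{for all }X\in C_c^\infty(\R^d,\R^d),
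\end{equation}
where $\dv_SX=\sum_j\jbk{Pe_j,\p_jX}$. Relation \eqref{weak} still makes sense when $D$ is a set of finite perimeter, $\Gamma=\p^*D$ is its reduced boundary, and $\alpha\in L^1(\Gamma)$. In that generality we take it as the definition of neutrality to multiple uniform fields.

Neutral balls were found by Torquato and Rintoul \cite{TR}, and neutral ellipsoids by Benveniste and Miloh \cite{BM}. The converse was taken up recently by Eom, Fukushima, Ji, Kang, Li and Sakaguchi \cite[Theorem 1.1]{EFJKLS}. They proved that \eqref{weak} forces $A$ to be definite and $D$ to be an ellipsoid under the following hypotheses: $d\in\{2,3\}$; $\p D$ is connected and of class $C^2$; $\p D$ has genus zero if $d=3$; and $\alpha\in C^1(\p D)$ is strictly positive or strictly negative. The matrix $A$, and the observation that $Ax-\alpha\nu$ should be constant, are due to them. To our knowledge theirs is the strongest result so far. In dimension three it relies on the vanishing of trace-free Codazzi tensors on $\Sph^2$, a fact that is special to that surface.

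When $A$ is positive- or negative-definite we write
\[
E(z,r):=\bigl\{x\in\R^d:\ |\jbk{A(x-z),x-z}|<r^2\bigr\},\qquad z\in\R^d,\ r>0,
\]
and we use the word ellipsoid also for $d=2$. Our first theorem is a complete classification in the Lipschitz class.

\begin{theo}\label{thm:Lip}
Let $D\subset\R^d$ $(d\ge2)$ be a nonempty bounded open set with Lipschitz boundary, and let $\alpha\in L^2(\p D)$. Then $(D,\sigma,\alpha)$ is HC-type neutral to multiple uniform fields if and only if $A$ is positive- or negative-definite and each connected component $\Gamma_k$ of $\p D$ satisfies
\begin{equation}\label{concl}
\Gamma_k=\p E(z_k,r_k),\qquad \alpha\nu=A(x-z_k)\quad\text{a.e. on }\Gamma_k
\end{equation}
for some $z_k\in\R^d$ and $r_k>0$.
\end{theo}

\begin{coro}\label{cor:ell}
Let $D$ and $\alpha$ be as in Theorem \ref{thm:Lip}, and let $(D,\sigma,\alpha)$ be HC-type neutral to multiple uniform fields. If $\p D$ is connected, or if $D$ is connected and $\alpha$ does not change sign, then $D$ is an ellipsoid $E(z,r)$.
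\end{coro}

Some such hypothesis is needed in the corollary. By Theorem \ref{thm:Lip}, an ellipsoid with finitely many homothetic cavities, placed anywhere inside it, is neutral for a coefficient that has opposite signs on the outer and inner boundaries.

When $\alpha$ has a sign, as it does in the physical case $\alpha\ge0$, no regularity is required beyond what gives a meaning to \eqref{weak}.

\begin{theo}\label{thm:BV}
Let $D\subset\R^d$ $(d\ge2)$ be a set of finite perimeter with $0<|D|<\infty$, and let $\alpha\in L^1(\p^*D)$ satisfy $\alpha\ge0$ (resp.\ $\alpha\le0$). Then $(D,\sigma,\alpha)$ is HC-type neutral to multiple uniform fields if and only if $A$ is positive-definite (resp.\ negative-definite), $D$ agrees up to a null set with a finite or countable union of pairwise disjoint ellipsoids $E(z_k,r_k)$ with $\sum_kr_k^{d-1}<\infty$, and $\alpha\nu=A(x-z_k)$ a.e.\ on each $\p E(z_k,r_k)$.
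\end{theo}

Two examples, valid in every dimension, mark the limits of these theorems. One cannot drop both the Lipschitz condition and the sign condition (Proposition \ref{prop:sign}). Nor is neutrality to $d-1$ independent fields enough, even for smooth convex inclusions with $\alpha>0$ (Proposition \ref{prop:fields}). The assumption $\alpha\in L^2$ in Theorem \ref{thm:Lip} is discussed in Remark \ref{rem:L1}.

Let us describe the method. We attach to the inclusion the matrix-valued measure
\begin{equation}\label{defN}
N:=\alpha\,\nu\otimes\nu\,dS|_\Gamma-A\chi_D\,dx .
\end{equation}
Neutrality says that $(\tr N)\Id-N$ is divergence-free. This is automatic if $N$ is a Hessian, and our main task is to prove the converse. An integral identity bounds the failure of $N$ to be a Hessian by a self-interaction term of the interface. That term has the favourable sign if $\alpha$ does not change sign. It tends to zero if $\alpha\nu\in H^1(\p D)$, a regularity property that we deduce from \eqref{weak} on every Lipschitz boundary. Once $N=\nabla^2\psi$ is known, $\psi$ is piecewise quadratic and the shape of $D$ can be recovered from it.

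The problem is closely related to soap bubbles. If $Q$ is a multiple of the identity and $\alpha\equiv1$, then \eqref{weak} says that $D$ has constant distributional mean curvature. In this case the three-dimensional argument of \cite{EFJKLS} corresponds to Hopf's theorem on immersed spheres, and Wente's tori \cite{W} show that embeddedness has to be used in higher genus. Theorem \ref{thm:BV} reduces in this case to the extension of Alexandrov's theorem \cite{Al} by Delgadino and Maggi \cite{DM}: $D$ is a finite union of equal balls. Their proof uses Allard's regularity theorem and Sch\"atzle's maximum principle for integral varifolds. Ours uses neither, which is what allows an unknown density $\alpha$ with no positive lower bound and an anisotropic $Q$. For ellipsoids as neutral inclusions with interfaces of low-conductivity type see \cite{KL,EFJKLS}, and for coated inclusions see \cite{KLS}.

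Several ingredients are borrowed. The Fourier inequality in Section \ref{sec:identity} is Tartar's inequality for divergence-free matrix fields \cite{T}; see also \cite{CMO,Mi}. Dirac operators on smooth hypersurfaces were applied to Alexandrov's theorem by Hijazi, Montiel and Zhang \cite{HMZ}. We use such an operator only to gain regularity, by a perturbation argument in the manner of Cordes \cite{C}. Lemma \ref{lem:HK} adapts the proof of the Heintze--Karcher inequality given by Montiel and Ros \cite{MR}.

Section \ref{sec:basic} recalls what we need about sets of finite perimeter. Section \ref{sec:ell} proves the sufficiency parts of both theorems and gives the two examples. The integral identity is derived in Section \ref{sec:identity}. Sections \ref{sec:Lip} and \ref{sec:BV} complete the proofs of Theorems \ref{thm:Lip} and \ref{thm:BV}.

\section{Basic facts on sets of finite perimeter}\label{sec:basic}

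The results quoted in this section can be found in \cite{AFP,Ma}. All derivatives are distributional, $dS$ denotes the Hausdorff measure $\Hd$, and ``a.e.'' on a boundary refers to $\Hd$. For matrices we write $F:G=\sum_{i,j} F_{ij}G_{ij}$ and $|F|^2=\sum_{i,j}|F_{ij}|^2$.

Let $D$ have finite perimeter and let $\Gamma=\p^*D$. By De Giorgi's theorem, $\Hd(\Gamma)<\infty$ and $\nabla\chi_D=-\nu\,dS|_\Gamma$. Moreover, for every $x\in\Gamma$ the sets $(D-x)/\ve$ converge in $L^1_{\rm loc}$ to the half-space $\{y:\jbk{y,\nu(x)}<0\}$ as $\ve\to0$. In particular, if $k\in C_c(\R^d)$ is even, $\int k=1$, and $k_\ve=\ve^{-d}k(\cdot/\ve)$, then
\begin{equation}\label{half}
\lim_{\ve\to0}(k_\ve*\chi_D)(x)=\tfrac12,\qquad x\in\Gamma .
\end{equation}
If $D$ is a bounded open set that is Lipschitz (for instance, convex), then $\p^*D$ differs from $\p D$ by an $\Hd$-null set and $\nu$ is the usual normal.

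A distribution whose first derivatives are locally finite measures belongs to $BV_{\rm loc}$. A map $v\in BV_{\rm loc}(\R^d,\R^m)$ has one-sided traces $v|_\pm$ a.e.\ on $\Gamma$, and the restriction of the measure $\nabla v$ to $\Gamma$ is given by
\begin{equation}\label{jump}
(\nabla v)|_\Gamma=(v|_+-v|_-)\otimes\nu\,dS|_\Gamma ;
\end{equation}
see \cite[Theorem 3.77]{AFP}.

If $\nabla v$ is concentrated on $\Gamma$, then it has neither an absolutely continuous part nor a Cantor part, and the jump set of $v$ lies in $\Gamma$ up to an $\Hd$-null set. The structure theorems for piecewise constant functions \cite[Theorems 4.23 and 4.17]{AFP}, applied in balls, therefore give the following.

\begin{theo}\label{thm:pc}
Let $v\in BV_{\rm loc}(\R^d,\R^m)$ be locally bounded, with $\nabla v$ concentrated on $\Gamma$. Then the level sets $G_k$ of $v$ that have positive measure cover almost all of $\R^d$ and have locally finite perimeter. Moreover, $\Hd$-almost every point of $\R^d$ either is a point of density one of some $G_k$, or lies in $\Gamma\cap\p^*G_k\cap\p^*G_l$ for exactly one pair $\{k,l\}$ with $k\ne l$.
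\end{theo}

\section{Neutrality of ellipsoids and two examples}\label{sec:ell}

For a symmetric matrix $F$ let $\cS(F):=(\tr F)\Id-F$. The linear map $\cS$ is self-adjoint and invertible, and
\[
\cS(A)=Q,\qquad \cS(\nu\otimes\nu)=P .
\]

\begin{lemm}\label{lem:div}
Let $D$ have finite perimeter and finite measure, let $\alpha\in L^1(\Gamma)$, and define $N$ by \eqref{defN}. Then \eqref{weak} is equivalent to $\dv\cS(N)=0$ in $\R^d$. In particular, \eqref{weak} holds if $N=\nabla^2\psi$ for some distribution $\psi$.
\end{lemm}

\begin{proof}
We have $\cS(N)=\alpha P\,dS|_\Gamma-Q\chi_D\,dx$. By the divergence theorem, the difference of the two sides of \eqref{weak} is $\int\nabla X:d\cS(N)$. The last assertion follows from $\dv\bigl((\Delta\psi)\Id-\nabla^2\psi\bigr)=0$.
\end{proof}

\noindent\textit{Proof of sufficiency in Theorems \ref{thm:Lip} and \ref{thm:BV}.}
Suppose that $\pm A$ is positive-definite. For $E=E(z,r)$, with outward normal $\nu_E$, set
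\[
\psi_E(x):=\pm\tfrac12\bigl(r^2-|\jbk{A(x-z),x-z}|\bigr)_+ .
\]
Then $\nabla\psi_E=-A(x-z)\chi_E$, and so
\begin{equation}\label{hessE}
\nabla^2\psi_E=A(x-z)\otimes\nu_E\,dS|_{\p E}-A\chi_E\,dx .
\end{equation}
Write $E_k=E(z_k,r_k)$. In the situation of Theorem \ref{thm:Lip} we have $\nu=s_k\nu_{E_k}$ on $\Gamma_k$ for a constant $s_k\in\{1,-1\}$. It follows that
\begin{equation}\label{signed}
\chi_D=\sum_ks_k\chi_{E_k}\quad\text{a.e.},
\end{equation}
since both sides have compact support and the same gradient. By \eqref{concl} and \eqref{hessE}, $N=\nabla^2\sum_ks_k\psi_{E_k}$.

In the situation of Theorem \ref{thm:BV}, the series $\nabla\chi_D=\sum_k\nabla\chi_{E_k}$ converges in total variation, and any two of the boundaries $\p E_k$ share at most one point. Thus $\Gamma=\bigcup_k\p E_k$ up to a null set, $\nu=\nu_{E_k}$ a.e.\ on $\p E_k$, and $N=\nabla^2\sum_k\psi_{E_k}$. In both cases Lemma \ref{lem:div} gives neutrality. \qed

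\begin{rema}
Let $q_1,\dots,q_d$ be the eigenvalues of $Q$. Then $A$ is definite exactly when $Q$ is definite and $(d-1)|q_k|<\sum_i|q_i|$ for every $k$. For all other pairs of conductivities, Theorem \ref{thm:Lip} shows that no Lipschitz inclusion can be made neutral to multiple uniform fields by any $\alpha\in L^2$.
\end{rema}

In the next two propositions $Q=(d-1)\Id$, that is, $A=\Id$.

\begin{prop}\label{prop:sign}
For each $d\ge2$ there are a bounded open set $D$ of finite perimeter and a bounded coefficient $\alpha$, taking both signs, such that \eqref{weak} holds although the closure of $\p^*D$ is not a union of spheres.
\end{prop}

\begin{proof}
Let $p_t(x)=\frac12(1-|x|^2)+tx_d$, so that $B_t:=\{p_t>0\}$ is the ball with centre $te_d$ and radius $\sqrt{1+t^2}$. Within $\{x_d>0\}$ we have $B_{-1}\subset B_0\subset B_1$, and within $\{x_d<0\}$ these inclusions are reversed. Define
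\[
D:=(B_{-1}\cap B_0)\cup(B_1\setminus\overline{B_0}),\qquad
\psi:=\begin{cases}(p_1)_+-(p_0)_++(p_{-1})_+,&x_d\ge0,\\ (p_0)_+,&x_d\le0.\end{cases}
\]
The function $\psi$ is Lipschitz. It equals $p_0$ on $B_{-1}\cap B_0$, $x_d$ on $B_0\setminus B_{-1}$, $p_1$ on $B_1\setminus B_0$, and $0$ elsewhere. Hence $\nabla\psi\in BV$, and $\nabla\psi$ is continuous across $\{x_d=0\}$ outside the $\Hd$-null set $\{x_d=0,\ |x|=1\}$. Applying \eqref{hessE} in each open half-space, we find $\nabla^2\psi=N$, where $\alpha=1$ on the lower half of $\p B_0$, $\alpha=-1$ on the upper half of $\p B_0$, and $\alpha=\sqrt2$ on the two caps $\p B_{\pm1}\cap\{x_d>0\}$. So \eqref{weak} holds by Lemma \ref{lem:div}. The closure of $\p^*D$ consists of $\p B_0$ and these two caps.
\end{proof}

Non-ellipsoidal inclusions neutral to one field were found in \cite{BM}. The following construction handles $d-1$ fields at once.

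\begin{prop}\label{prop:fields}
For each $d\ge2$ there are a smooth bounded convex domain $D$, not an ellipsoid, and a smooth $\alpha>0$ such that $(D,\sigma,\alpha)$ is HC-type neutral to $-c$ for every $c\perp e_d$.
\end{prop}

\begin{proof}
Let $\p D$ be obtained from the unit sphere by a smooth, nontrivial, $C^2$-small perturbation that is rotationally symmetric about the $x_d$-axis and supported in the zone $1/3<x_d<2/3$. Then $D$ is convex and is not an ellipsoid. Let $s$ be arclength along a meridian, measured from the north pole. The normal and the unit tangent to the meridian have the form
\[
\nu=(\omega\sin\theta,\cos\theta),\qquad\tau=(\omega\cos\theta,-\sin\theta),\qquad \omega\in\Sph^{d-2},\quad \theta=\theta(s).
\]
Let $h=\dv_S\nu$, which depends only on $s$. For $\alpha=\alpha(s)$ we have $\dv_S(\alpha Pc)=\jbk{\alpha'\tau-\alpha h\nu,c}$. Thus neutrality for all $c\perp e_d$ amounts to the linear equation
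\[
\alpha'\cos\theta=\bigl(\alpha h-(d-1)\bigr)\sin\theta .
\]
On $\{x_d\le1/3\}$ take the solution $\alpha=1$. In the perturbed zone $\cos\theta$ is bounded away from zero and $h$ is close to $d-1$, so the solution continues through the zone and stays close to $1$. On the cap $\{x_d\ge2/3\}$ it is $\alpha=1+Cx_d^{1-d}$ with $C$ small. This is positive, and it is smooth at the pole.
\end{proof}

\section{An integral identity}\label{sec:identity}

Fix an even function $\rho\in C_c^\infty(\R^d)$, supported in the unit ball, with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\ve=\ve^{-d}\rho(\cdot/\ve)$ and $k_\ve=\rho_\ve*\rho_\ve$. The self-interaction term mentioned in the introduction is
\begin{equation}\label{defI}
I_\ve:=\int_\Gamma\int_\Gamma k_\ve(x-y)\,\alpha(x)\alpha(y)\bigl(1-\jbk{\nu(x),\nu(y)}^2\bigr)\,dS(x)\,dS(y).
\end{equation}

\begin{prop}\label{prop:key}
Let $D$ have finite perimeter and finite measure, let $\alpha\in L^1(\Gamma)$, and assume \eqref{weak}. Then
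\begin{equation}\label{mass}
\int_\Gamma\alpha\,\nu\otimes\nu\,dS=|D|\,A .
\end{equation}
If in addition $\limsup_{\ve\to0}I_\ve\ge0$, then $N=\nabla^2\psi$ for some $\psi\in W^{1,1}_{\rm loc}(\R^d)$ with $\nabla\psi\in BV_{\rm loc}$.
\end{prop}

\begin{proof}
Since $N$ is a finite measure, its Fourier transform $\widehat N(\xi)=\int e^{-2\pi i\jbk{x,\xi}}\,dN(x)$ is bounded and continuous. By Lemma \ref{lem:div},
\begin{equation}\label{symbol}
\cS(\widehat N(\xi))\,\omega=0,\qquad \xi\ne0,\quad\omega:=\xi/|\xi| .
\end{equation}
Letting $\xi\to0$ along each ray gives $\cS(\widehat N(0))=0$. Hence $\widehat N(0)=0$, which is \eqref{mass}.

Define
\[
Z(\xi):=\widehat N(\xi)-\bigl(\tr\widehat N(\xi)\bigr)\,\omega\otimes\omega .
\]
Equation \eqref{symbol} says that $Z\omega=0$. So $Z$ is orthogonal to $\omega\otimes\omega$, and $|\widehat N|^2=|\tr\widehat N|^2+|Z|^2$. Consider the quadratic form $q(F):=\cS(F):F=(\tr F)^2-|F|^2$ on real symmetric matrices, and let $N_\ve:=\rho_\ve*N\in L^1\cap L^\infty$. Plancherel's theorem gives
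\begin{equation}\label{fourier}
\int_{\R^d}q(N_\ve)\,dx=-\int_{\R^d}|\widehat\rho(\ve\xi)|^2|Z(\xi)|^2\,d\xi .
\end{equation}

We now compute the left-hand side directly. Write $N_\ve=M_\ve-\chi_\ve A$, where $M_\ve=\rho_\ve*(\alpha\,\nu\otimes\nu\,dS|_\Gamma)$ and $\chi_\ve=\rho_\ve*\chi_D$. Since $\cS(A)=Q$,
\[
q(N_\ve)=q(M_\ve)-2\chi_\ve\,Q:M_\ve+\chi_\ve^2\,Q:A .
\]
For unit vectors $a,b$ we have $\cS(a\otimes a):(b\otimes b)=1-\jbk{a,b}^2$. Hence $\int q(M_\ve)\,dx=I_\ve$ by Fubini's theorem. For the second term, \eqref{half}, dominated convergence and \eqref{mass} give
\[
2\int_{\R^d}\chi_\ve\,Q:M_\ve\,dx=2\int_\Gamma(k_\ve*\chi_D)\,\alpha\jbk{Q\nu,\nu}\,dS
\longrightarrow\int_\Gamma\alpha\jbk{Q\nu,\nu}\,dS=|D|\,Q:A .
\]
The integral of the third term also tends to $|D|\,Q:A$. These two contributions cancel, and \eqref{fourier} yields the identity
\begin{equation}\label{identity}
\lim_{\ve\to0}\left(\int_{\R^d}|\widehat\rho(\ve\xi)|^2|Z(\xi)|^2\,d\xi+I_\ve\right)=0 .
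\end{equation}

Suppose that $\limsup I_\ve\ge0$. Since $\widehat\rho(\ve\xi)\to1$, Fatou's lemma and \eqref{identity} show that $Z=0$. Thus $\widehat N_{ij}=(\tr\widehat N)\,\xi_i\xi_j/|\xi|^2$, and so $\p_lN_{ij}=\p_jN_{il}$ for all $i,j,l$. By the Poincar\'e lemma for distributions, $N=\nabla v$ with $v\in BV_{\rm loc}(\R^d,\R^d)$. Because $N$ is symmetric, the same lemma gives $v=\nabla\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:Lip}}\label{sec:Lip}

We need two lemmas. The first is elementary.

\begin{lemm}\label{lem:quadric}
Let $p$ be a polynomial with constant Hessian $A\ne0$ that vanishes on the boundary of a nonempty bounded open set $\Omega\subset\R^d$. Then $A$ is definite, and there are $z$ and $r$ such that $\p\Omega=\p E(z,r)$ and $\nabla p=A(x-z)$.
\end{lemm}

\begin{proof}
Choose $x_0\in\Omega$ with $p(x_0)\ne0$. For each unit vector $e$, the line $x_0+te$ meets $\p\Omega$ on both sides of $x_0$. So the nonzero polynomial $t\mapsto p(x_0+te)$, of degree at most two, has two distinct roots. Consequently its leading coefficient $\frac12\jbk{Ae,e}$ is not zero, and it has no other root. As $e$ is arbitrary, $A$ is definite and $\{p=0\}=\p\Omega$. This set has more than one point, and completing the square finishes the proof.
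\end{proof}

The second lemma supplies the regularity needed to control $I_\ve$. At the outset $\nu$ is only bounded and measurable, so we cannot simply split \eqref{weak} into its tangential and normal parts.

\begin{lemm}\label{lem:reg}
Let $D$ be a bounded open set with Lipschitz boundary, and let $\alpha\in L^2(\p D)$ satisfy \eqref{weak}. Then $\alpha\nu\in H^1(\p D,\R^d)$.
\end{lemm}

\begin{proof}
The claim is local, and a rigid motion only replaces $Q$ in \eqref{weak} by a conjugate matrix. We may therefore work in a cylinder $B'\times(-h,h)$, with $B'$ a ball in $\R^{d-1}$, in which $D=\{(y,x_d):x_d<f(y)\}$. Here $f$ is Lipschitz on all of $\R^{d-1}$ and $|f|<h/2$ on $B'$. Put $n:=(-\nabla f,1)$, so that $\nu=n/|n|$ and $dS=|n|\,dy$. We must show that $G(y):=(\alpha\nu)(y,f(y))$ belongs to $H^1_{\rm loc}(B')$.

Let $\mathcal C$ be the complex Clifford algebra generated by $e_1,\dots,e_d$ with $e_je_k+e_ke_j=-2\delta_{jk}$. Give it the Hermitian product $(\cdot,\cdot)$, linear in the first argument, in which the monomials $e_{j_1}\cdots e_{j_m}$ ($j_1<\dots<j_m$) are orthonormal, and regard $\R^d$ as a subset of $\mathcal C$. For $a,b\in\R^d$ and $U\in\mathcal C$ we have $ab+ba=-2\jbk{a,b}$ and $|aU|=|a||U|$, and left multiplication by $a$ is skew-Hermitian. In this proof, $L^2$ and $H^1$ are spaces of $\mathcal C$-valued functions on $\R^{d-1}$, and the indices $j,k$ run from $1$ to $d-1$. Define
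\begin{equation}\label{defb}
b_j:=\tfrac12(ne_j-e_jn)=ne_j+n_j=-e_jn-n_j
\end{equation}
and
\[
LU:=\sum_jb_j\p_jU,\qquad TU:=LU+i\,nU .
\]

\textit{Step 1: $T$ is symmetric on $H^1$.} Multiplication by $b_j$ is skew-Hermitian, and
\[
\sum_j\p_jb_j=-\tfrac12\sum_{j,k}(\p_j\p_kf)(e_ke_j-e_je_k)=0
\]
as distributions. So for $U,V\in C_c^\infty$,
\[
\int(LU,V)\,dy=-\sum_j\int(b_jU,\p_jV)\,dy=\int(U,LV)\,dy .
\]
This extends to $H^1$ because the $b_j$ are bounded. Finally, multiplication by $i\,n$ is Hermitian.

\textit{Step 2: $T$ maps $H^1$ onto $L^2$.} By \eqref{defb},
\[
T=n\,(\mathcal D+i+J),\qquad \mathcal D:=\sum_je_j\p_j,\qquad J:=-\frac{n}{|n|^2}\sum_jn_j\p_j .
\]
The symbol of $\mathcal D$ is left multiplication by $2\pi i\xi$. It is Hermitian and its square is $4\pi^2|\xi|^2$. Hence $\mathcal D+i$ is an isometry of $H^1$ onto $L^2$. On the other hand,
\[
|JU|\le\frac{|\nabla f|}{\sqrt{1+|\nabla f|^2}}\,|\nabla U|\le\kappa|\nabla U|
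\]
for a constant $\kappa<1$, however large the Lipschitz constant of $f$ may be. A Neumann series shows that $\mathcal D+i+J:H^1\to L^2$ is invertible. Multiplication by $n$ is invertible on $L^2$, so the claim follows.

\textit{Step 3: the equation for $G$.} From \eqref{defb} and $n\nu=-|n|$ we get
\[
b_j\nu=|n|e_j-n_j\nu=|n|\,Pe_j .
\]
Let $V\in C_c^\infty(B',\mathcal C)$, and let $V_1$ be its orthogonal projection onto the span of $e_1,\dots,e_d$. We apply \eqref{weak} to the real and imaginary parts of $\eta(x_d)V_1(y)$, where $\eta\in C_c^\infty(-h,h)$ equals $1$ on $[-h/2,h/2]$. This gives
\begin{equation}\label{dirac}
\int(LV,G)\,dy=-\sum_j\int\alpha\,(\p_jV_1,Pe_j)\,|n|\,dy=-\int(V_1,Qn)\,dy .
\end{equation}

Fix a real function $\zeta\in C_c^\infty(B')$ and put $U:=\zeta G\in L^2$. For $V\in C_c^\infty(\R^{d-1},\mathcal C)$ we have $\zeta LV=L(\zeta V)-\sum_j(\p_j\zeta)b_jV$. Together with \eqref{dirac} and $G\in L^2(B')$, this shows that $|\int(TV,U)\,dy|\le C\|V\|_{L^2}$. So there is $F\in L^2$ such that
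\[
\int(TV,U)\,dy=\int(V,F)\,dy\qquad\text{for all }V\in H^1 .
\]
By Step 2, $F=TU_0$ with $U_0\in H^1$. By Step 1, $U-U_0$ is orthogonal to $T(H^1)=L^2$. Thus $\zeta G=U_0\in H^1$.
\end{proof}

\noindent\textit{Proof of necessity in Theorem \ref{thm:Lip}.}
Assume \eqref{weak} and put $G=\alpha\nu$. The distance from $G(x)$ to the line $\R\nu(y)$ is $|\alpha(x)|(1-\jbk{\nu(x),\nu(y)}^2)^{1/2}$, and it is at most $|G(x)-G(y)|$. The same holds with $x$ and $y$ interchanged. Therefore
\[
|\alpha(x)\alpha(y)|\bigl(1-\jbk{\nu(x),\nu(y)}^2\bigr)\le|G(x)-G(y)|^2 .
\]
By Lemma \ref{lem:reg}, $G\in H^1(\p D)$. Using the estimate $\|g(\cdot+w)-g\|_{L^2}\le|w|\,\|\nabla g\|_{L^2}$ in finitely many charts, we obtain for small $\ve$
\[
|I_\ve|\le C\ve^{-d}\iint_{|x-y|\le2\ve}|G(x)-G(y)|^2\,dS(x)\,dS(y)\le C'\ve\,\|G\|_{H^1(\p D)}^2 .
\]
Hence $I_\ve\to0$, and Proposition \ref{prop:key} gives $N=\nabla^2\psi$.

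In each component of $D$ the function $\psi$ is a polynomial with Hessian $-A$. In each component of $\R^d\setminus\overline D$ it is affine. Every boundary point has a neighbourhood that $\p D$ divides into two connected parts. So the polynomials $\psi_-$ and $\psi_+$ that represent $\psi$ on the inner and outer sides are the same at all points of a given component $\Gamma_k$. The difference $p:=\psi_+-\psi_-$ has Hessian $A$. It vanishes on $\Gamma_k$ because $\psi\in W^{1,1}_{\rm loc}$. Formula \eqref{jump} with $v=\nabla\psi$ gives $\nabla p=\alpha\nu$ a.e.\ on $\Gamma_k$.

By the Jordan--Brouwer theorem, the compact connected hypersurface $\Gamma_k$ is the boundary of a bounded open set. Lemma \ref{lem:quadric} now shows that $A$ is definite and that \eqref{concl} holds. \qed

\medskip

\noindent\textit{Proof of Corollary \ref{cor:ell}.}
In the notation of \eqref{signed}, we have $\alpha=s_k\jbk{A(x-z_k),\nu_{E_k}}$ on $\Gamma_k$. Under either hypothesis all the $s_k$ are therefore equal. Then \eqref{signed} forces $s_k=1$ and shows that $D$ is the disjoint union of the $E_k$. By connectedness there is only one of them. \qed

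\begin{rema}\label{rem:L1}
The assumption $\alpha\in L^2$ was used only in Lemma \ref{lem:reg}. It can be weakened to $\alpha\in L^1$ in each of the following cases.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $d=2$. The symmetric matrix $Z$ is trace-free and has a kernel, so it vanishes automatically.
\item $\alpha$ does not change sign. Then $I_\ve\ge0$.
\item $\p D$ is of class $C^2$. Testing \eqref{weak} with tangential $C^1$ fields gives $\nabla_S\alpha=-PQ\nu$, so $\alpha$ is bounded.
\end{enumerate}
We do not know whether $L^1$ suffices when $d\ge3$, $\alpha$ changes sign, and $\p D$ is merely Lipschitz.
\end{rema}

\section{Proof of Theorem \ref{thm:BV}}\label{sec:BV}

For a set of finite perimeter, the relation $N=\nabla^2\psi$ does not by itself determine the shape, as Proposition \ref{prop:sign} shows. We shall use the sign of $\alpha$ once more to split $D$ into convex pieces, and then apply the following inequality of Heintze--Karcher type to each piece.

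\begin{lemm}\label{lem:HK}
Let $K\subset\R^d$ be a nonempty bounded open convex set with outward normal $\nu$. Let $S_i\subset\p^*K$ be at most countably many disjoint Borel sets of positive $\Hd$-measure that cover almost all of $\p K$. Suppose that there are $c_i\in\R^d$ and $r_i>0$ such that $x=c_i+r_i\nu(x)$ for all $x\in S_i$. Then
\begin{equation}\label{HK}
d\,|K|\le\sum_ir_i\,\Hd(S_i).
\end{equation}
If equality holds, then $K$ is a ball $B(c,r)$, and $(c_i,r_i)=(c,r)$ for all $i$.
\end{lemm}

\begin{proof}
After merging some of the sets, we may assume that the pairs $(c_i,r_i)$ are distinct. Let $R$ be the radius of a largest ball contained in $K$.

For $\delta>0$ let $\Sigma_\delta$ be the set of points at which $\p K$ is touched by a ball of radius $\delta$ contained in $K$. At such a point $x$ the supporting hyperplane is unique. We denote its outward normal by $\nu(x)$, which is consistent with the notation on $\p^*K$. Let $x,x'\in\Sigma_\delta$ have normals $\nu,\nu'$. The point $x-\delta\nu+\delta\nu'$ lies in $\overline K$, so $\delta(1-\jbk{\nu,\nu'})\le\jbk{x'-x,\nu'}$. Adding the inequality with $x$ and $x'$ interchanged, we get
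\[
\delta|\nu-\nu'|^2\le\jbk{x'-x,\nu'-\nu}.
\]
Hence $\nu$ is Lipschitz on $\Sigma_\delta$. It follows that the map $(x,t)\mapsto x-t\nu(x)$ sends $(\Sigma_\delta\setminus\bigcup_iS_i)\times[0,R]$ to a set of volume zero.

Every $y\in K$ can be written as $y=x-t\nu(x)$, where $x$ is a nearest point of $\p K$, $0<t\le R$, and $x\in\Sigma_\delta$ for all $\delta\le t$. By the previous paragraph, for almost every $y$ the point $x$ lies in some $S_i$. In that case $t\le r_i$. Indeed, if $t>r_i$, then
\[
\p B(c_i,r_i)\setminus\{x\}\subset B(y,t)\subset K,
\]
which would force $S_i=\{x\}$. Thus $K$ is covered, up to a null set, by the truncated cones $\{x-t\nu(x):x\in S_i,\ 0<t\le t_i\}$, where $t_i=\min\{r_i,R\}$. Put $\omega_i:=\Hd(\nu(S_i))=r_i^{1-d}\Hd(S_i)$. Polar coordinates centred at $c_i$ give
\[
d\,|K|\le\sum_i\omega_i\bigl(r_i^d-(r_i-t_i)^d\bigr)\le\sum_i\omega_ir_i^d ,
\]
which is \eqref{HK}.

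Suppose that equality holds. Then $t_i=r_i$, that is, $r_i\le R$, for every $i$. If $e\in\nu(S_i)\cap\nu(S_l)$ with $i\ne l$, then $\jbk{c_i,e}+r_i=\jbk{c_l,e}+r_l$, because both sides equal $\sup_{x\in K}\jbk{x,e}$. The unit vectors satisfying this equation form an $\Hd$-null set. So $\sum_i\omega_i\le\Hd(\Sph^{d-1})$, and hence $|K|\le|B(0,R)|$. Since $K$ is open and contains a ball of radius $R$, it equals that ball. Finally, two spheres that share a set of positive $\Hd$-measure coincide.
\end{proof}

\noindent\textit{Proof of necessity in Theorem \ref{thm:BV}.}
Relation \eqref{weak} is unchanged when $(\alpha,Q)$ is replaced by $(-\alpha,-Q)$, so we may assume that $\alpha\ge0$. Then $I_\ve\ge0$, and $N=\nabla^2\psi$ by Proposition \ref{prop:key}.

\medskip
\textit{Step 1: $A$ is positive-definite.} By \eqref{mass}, $A$ is positive semidefinite. Suppose that $Ae=0$ for a unit vector $e$. Then \eqref{mass} gives $\alpha\jbk{\nu,e}=0$ a.e., so $Ne=0$. Since $N$ is a Hessian, $\p_eN_{ij}=\p_j(Ne)_i=0$. A finite measure that is invariant under all translations in one direction is zero. So $N=0$, and in particular its absolutely continuous part $-A\chi_D$ vanishes. This contradicts $A\ne0$ and $|D|>0$.

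\medskip
\textit{Step 2: reduction to $A=\Id$.} Let $\Lambda=A^{1/2}$, $\widetilde D=\Lambda D$, and $\widetilde\psi=\psi\circ\Lambda^{-1}$. At the point $\Lambda x$, the normal and the surface element of $\widetilde D$ are
\[
\widetilde\nu=\frac{\Lambda^{-1}\nu}{|\Lambda^{-1}\nu|},\qquad d\widetilde S=(\det\Lambda)\,|\Lambda^{-1}\nu|\,dS ;
\]
see \cite[Proposition 17.1]{Ma}. Writing $\Lambda_\#$ for the push-forward of measures, we therefore have
\[
\nabla^2\widetilde\psi=(\det\Lambda)\,\Lambda^{-1}(\Lambda_\#N)\Lambda^{-1}
=\widetilde\alpha\,\widetilde\nu\otimes\widetilde\nu\,d\widetilde S-\Id\chi_{\widetilde D}\,dx,
\qquad \widetilde\alpha(\Lambda x):=\alpha(x)|\Lambda^{-1}\nu(x)| .
\]
This measure again has total integral zero, and $\widetilde\alpha\ge0$ is integrable. The map $\Lambda$ sends $E(z,r)$ to the ball $B(\Lambda z,r)$, and it turns the relation $\alpha\nu=A(x-z)$ into $\widetilde\alpha\widetilde\nu=\Lambda x-\Lambda z$. So we may assume from now on that $A=\Id$. Taking the trace in \eqref{mass}, we have
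\begin{equation}\label{mass2}
\int_\Gamma\alpha\,dS=d\,|D| .
\end{equation}

\medskip
\textit{Step 3: $D$ is a union of convex sets.} The function $w:=\psi+\frac12|x|^2$ satisfies
\begin{equation}\label{hessw}
\nabla^2w=\alpha\,\nu\otimes\nu\,dS|_\Gamma+(1-\chi_D)\Id\,dx\ge0 .
\end{equation}
So $w$ is convex, and in particular locally Lipschitz. Define
\[
g:=\nabla w-(1-\chi_D)\,x,\qquad g_0:=w-\jbk{g,x}-\tfrac12(1-\chi_D)|x|^2 .
\]
These functions are locally bounded and belong to $BV_{\rm loc}$. By \eqref{hessw}, $\nabla g$ is concentrated on $\Gamma$. The same is true of $\nabla g_0$, because its part off $\Gamma$ is $\nabla w-g-(1-\chi_D)x=0$.

Apply Theorem \ref{thm:pc} to $v=(g,g_0,\chi_D)$. Denote by $D_j$ the level sets contained in $D$, and by $W_i$ those contained in its complement. There are affine functions $\ell_j$ and $m_i$ such that
\begin{equation}\label{pieces}
\begin{aligned}
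w&=\ell_j, &\nabla w&=\nabla\ell_j &&\text{a.e. on }D_j,\\
w&=\tfrac12|x|^2+m_i,\quad &\nabla w&=x+\nabla m_i\quad &&\text{a.e. on }W_i .
\end{aligned}
\end{equation}
Convexity gives $w\ge\ell_j$ everywhere. Hence the interior $K_j$ of $\{w=\ell_j\}$ is convex and contains almost all of $D_j$. In $K_j$ we have $\nabla^2w=0$, so $\chi_D=1$ a.e.\ in $K_j$ by \eqref{hessw}. Therefore $v$ takes the same value a.e.\ in $K_j$ as it does on $D_j$, and $K_j=D_j$ up to a null set. The open convex sets $K_j$ are thus pairwise disjoint and fill $D$ up to a null set. They have finite volume, so they are bounded.

\medskip
\textit{Step 4: each $\p K_j$ consists of pieces of spheres.} Put $S_{ij}:=\Gamma\cap\p^*K_j\cap\p^*W_i$. At a point of $\Gamma$ the set $D$ has density $1/2$, and at a point of $\p^*K_j$ the set $K_j$ has density $1/2$. In neither case can a level set of $v$ have density one. By Theorem \ref{thm:pc}, almost every such point lies in $\Gamma$ and in the reduced boundaries of exactly two level sets. Since $D$ has density $1/2$ there, exactly one of the two is contained in $D$. So, up to $\Hd$-null sets, we have the disjoint unions
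\begin{equation}\label{split}
\Gamma=\bigcup_j\p K_j,\qquad \p K_j=\bigcup_iS_{ij}.
\end{equation}
On $S_{ij}$ the outward normals of $D$ and $K_j$ agree, because $K_j\subset D$ up to a null set.

By \eqref{pieces} and the continuity of $w$, we have $\frac12|x|^2+m_i-\ell_j=0$ on $S_{ij}$. This means that $|x-c_{ij}|$ equals a constant $r_{ij}$ on $S_{ij}$, where $c_{ij}:=\nabla\ell_j-\nabla m_i$. We discard the null sets among the $S_{ij}$; for the others $r_{ij}>0$. The inner and outer traces of $\nabla w$ on $S_{ij}$ are $\nabla\ell_j$ and $x+\nabla m_i$. Thus \eqref{jump} and \eqref{hessw} give $\alpha\nu=x-c_{ij}$ a.e.\ on $S_{ij}$. Since $\alpha\ge0$, we conclude that
\begin{equation}\label{radius}
\alpha=r_{ij},\qquad x=c_{ij}+r_{ij}\nu\qquad\text{a.e. on }S_{ij}.
\end{equation}

\medskip
\textit{Step 5: conclusion.} By \eqref{split} and \eqref{radius}, Lemma \ref{lem:HK} applies to each $K_j$ and gives
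\[
d\,|K_j|\le\int_{\p K_j}\alpha\,dS .
\]
When we sum over $j$, both sides add up to $d\,|D|$, by \eqref{split} and \eqref{mass2}. So equality holds for every $j$. By Lemma \ref{lem:HK}, each $K_j$ is a ball $B(z_j,r_j)$, and $\alpha\nu=x-z_j$ a.e.\ on its boundary. Finally, $\sum_jr_j^{d-1}<\infty$ by \eqref{split}, since $\Hd(\Gamma)<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Al} A. D. Alexandrov, A characteristic property of spheres, \textit{Ann. Mat. Pura Appl.} (4) 58 (1962), 303--315.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BM} Y. Benveniste and T. Miloh, Neutral inhomogeneities in conduction phenomena, \textit{J. Mech. Phys. Solids} 47 (1999), 1873--1892.

\bibitem{CMO} S. Conti, S. M\"uller and M. Ortiz, Symmetric div-quasiconvexity and the relaxation of static problems, \textit{Arch. Ration. Mech. Anal.} 235 (2020), 841--880.

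\bibitem{C} H. O. Cordes, \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, \textit{Math. Ann.} 131 (1956), 278--312.

\bibitem{DM} M. G. Delgadino and F. Maggi, Alexandrov's theorem revisited, \textit{Anal. PDE} 12 (2019), 1613--1642.

\bibitem{EFJKLS} J. Eom, S. Fukushima, Y.-G. Ji, H. Kang, X. Li and S. Sakaguchi, Ellipsoidal characterization of neutral inclusions for imperfect bonding of high-conductivity type, arXiv:2607.19791 (2026).

\bibitem{HMZ} O. Hijazi, S. Montiel and X. Zhang, Dirac operator on embedded hypersurfaces, \textit{Math. Res. Lett.} 8 (2001), 195--208.

\bibitem{KLS} H. Kang, H. Lee and S. Sakaguchi, An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 16 (2016), 1193--1208.

\bibitem{KL} H. Kang and X. Li, Construction of weakly neutral inclusions of general shape by imperfect interfaces, \textit{SIAM J. Appl. Math.} 79 (2019), 396--414.

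\bibitem{Ma} F. Maggi, \textit{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mi} G. W. Milton, Sharp inequalities which generalize the divergence theorem---an extension of the notion of quasiconvexity, with an addendum, arXiv:1302.0942.

\bibitem{MR} S. Montiel and A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in \textit{Differential Geometry}, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 279--296.

\bibitem{T} L. Tartar, Estimations fines des coefficients homog\'en\'eis\'es, in \textit{Ennio De Giorgi Colloquium}, Res. Notes in Math. 125, Pitman, 1985, 168--187.

\bibitem{TR} S. Torquato and M. D. Rintoul, Effect of the interface on the properties of composite media, \textit{Phys. Rev. Lett.} 75 (1995), 4067--4070.

\bibitem{W} H. C. Wente, Counterexample to a conjecture of H. Hopf, \textit{Pacific J. Math.} 121 (1986), 193--243.

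\end{thebibliography}

\end{document}
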